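\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rorbit}{\mathcal{O}}
\newcommand{\torbit}{\mathfrak{O}}
\newcommand{\og}{\overline{g}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Connectedness via regular levels]{Connectedness of fibers beyond
semitoric systems: a proof via regular levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sepe and Tolman showed that an integrable system extending a complexity one
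$T$-space with a proper moment map has connected fibers and simply connected
reduced spaces, provided that its tall singular points are non-degenerate and
that none of them has both a hyperbolic block and connected $T$-stabilizer. We
give a short proof that avoids normal forms for integrable systems. A
Poincar\'e--Hopf count settles the regular levels of the moment map, and soft
topological arguments carry the conclusion to the other levels. As a
by-product, the hypothesis is only needed over a dense set of regular values.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the global theory of Hamiltonian actions rests on knowing that the
moment map has connected fibers. This is known for:
\begin{enumerate}
\item torus actions with proper moment maps \cite{At,GS,LMTW};
\item semitoric systems in dimensions four and six \cite{VN,Wa}; and
\item integrable systems of any dimension that extend a complexity one torus
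action and have suitable singular points \cite{ST1,ST2}.
\end{enumerate}
For four-dimensional systems that need not contain a circle action, see
\cite{PRV,Si}.

The purpose of this paper is to give a short proof of the main theorem of Sepe
and Tolman \cite{ST1}, which contains the results in (2). We first recall their
terminology.

\begin{Definition}
Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n$, and let
$V$ be a real vector space of dimension $n$. We call $(M,\omega,V,f)$ an
{\bf integrable system} if $f \colon M \to V^*$ is the moment map of a
Hamiltonian $V$-action and is a submersion on a dense set. The points where $f$
fails to be a submersion are {\bf singular}.
\end{Definition}

Let $\rorbit$ be the $V$-orbit of a point $p$, and let $W_0 \subseteq V$ be the
Lie algebra of its stabilizer. Differentiating the action at $p$ gives the
{\bf linearized action} of $W_0$ on the symplectic vector space
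$(T_p\rorbit)^\omega/T_p\rorbit$. It has a quadratic moment map.

\begin{Definition}\label{defn:nondeg}
The point $p$ is {\bf non-degenerate} if, in suitable linear coordinates on
$W_0$ and linear symplectic coordinates on $(T_p\rorbit)^\omega/T_p\rorbit$,
this quadratic moment map is a product of {\bf blocks} of three kinds:
\begin{itemize}
\item {\bf elliptic}: $\frac12|z|^2$ on $\C$;
\item {\bf hyperbolic}: $\operatorname{Im}(z^2)$ on $\C$;
\item {\bf focus-focus}:
$\big(\frac12(|z_1|^2-|z_2|^2),\operatorname{Im}(z_1z_2)\big)$ on $\C^2$.
\end{itemize}
\end{Definition}

Throughout, $T$ is a torus of dimension $n-1$ and $\ft$ is its Lie algebra.

\begin{Definition}
If $T$ acts effectively on $(M,\omega)$ with moment map
$\Phi \colon M \to \ft^*$, then $(M,\omega,\Phi)$ is a {\bf complexity one
$\boldsymbol{T}$-space}. Its {\bf reduced spaces} are the topological quotients
$X_\beta := \Phi^{-1}(\beta)/T$. A point $p$ is {\bf tall} if its orbit is not
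an isolated point of $X_{\Phi(p)}$.
\end{Definition}

We count the empty set as connected and simply connected. The result that we
reprove is \cite[Theorem 1.6]{ST1}.

\begin{Theorem}[Sepe--Tolman]\label{thm:main}
Let $(M,\omega,\Phi)$ be a complexity one $T$-space with $\Phi$ proper, and let
$(M,\omega,\ft\times\R,f=(\Phi,g))$ be an integrable system. Suppose that the
tall singular points are all non-degenerate, and that none of them has both a
hyperbolic block and connected $T$-stabilizer. Then every fiber of $f$ is
connected and every reduced space is simply connected.
\end{Theorem}

Our proof uses only a small part of the hypothesis. Call $\beta \in \Phi(M)$
{\bf good} if it is a regular value of $\Phi$, the singular points of $f$ in
$\Phi^{-1}(\beta)$ are non-degenerate, and those with a hyperbolic block have
non-trivial $T$-stabilizer. We deduce Theorem~\ref{thm:main} from the following
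stronger statement.

\begin{Theorem}\label{thm:dense}
Let $(M,\omega,\Phi)$ be a complexity one $T$-space with $\Phi$ proper, and let
$(M,\omega,\ft\times\R,f=(\Phi,g))$ be an integrable system. If the good values
are dense in $\Phi(M)$, then every fiber of $f$ is connected and every reduced
space is simply connected.
\end{Theorem}

In particular, the singular points on the critical levels of $\Phi$ may be
arbitrarily degenerate.

\begin{Example}
Let $h$ be the height function on $S^2$. On $S^2 \times \C$, set
$\Phi(x,\zeta) = \frac12|\zeta|^2$ and $g(x,\zeta) = |\zeta|^2 h(x)$. Every
$\beta > 0$ is good, so Theorem~\ref{thm:dense} applies. The points of
$S^2 \times \{0\}$ are tall and degenerate, and are not ephemeral in the sense
of \cite{ST2}, so the theorems of \cite{ST1,ST2} do not.
\end{Example}

The proof has two steps. Since $g$ is $T$-invariant, it descends to a function
$\og$ on each reduced space. First, over a good value the reduced space is a
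closed surface, and the Hamiltonian vector field of $\og$ has index $1$ at each
elliptic orbit and non-negative index at each hyperbolic one. The Euler
characteristic is at most $2$, so the surface is a sphere on which $\og$ has
just two local extrema. It follows that $\og^{-1}(I)$ is connected for every
open interval $I$. Second, $\Phi$ is proper and is open onto its image, so a
disconnected fiber of $f$ would disconnect such a preimage on all nearby
levels, some of which are good. A double cover handles simple connectedness in
a similar way.

\begin{Remark}
In \cite{ST1}, each reduced space, including the singular ones, is given a
smooth structure in which $\og$ is a Morse function. That construction relies
on the normal forms for elliptic and focus-focus points \cite{E,C,VW}, on the
defining monomials and invariant polynomials of the local models, and on an
eigenvalue analysis in four cases. None of this is needed here; in particular,
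focus-focus points never appear. Apart from textbook facts, we quote only
Theorems~\ref{thm:convexity} and~\ref{thm:surface}. Neither involves $g$, and
both are also quoted in \cite{ST1}.
\end{Remark}

\begin{Remark}
The idea of studying $\og$ on the reduced spaces is taken from \cite{ST1}, as
is the insight that a hyperbolic point with stabilizer $\Z_2$ is not a saddle
in the quotient. Our index count is the usual Poincar\'e--Hopf computation for
two-dimensional orbifolds \cite{Sa}; see also \cite[Section 7]{Ge}. Passing
from regular fibers to arbitrary ones is an old device in this subject; see
\cite{At} and \cite[Lemma 4.6]{PRV}. The latter lemma requires that the
critical values of $f$ not separate the regular values locally, which can fail
when there are hyperbolic points. Lemma~\ref{lem:fibers} uses the openness of
$\Phi$ instead, and is close in spirit to Whyburn's theorem on uniform limits
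of monotone maps \cite{Wh}. Lemma~\ref{lem:pi1} is a special case of
\cite[Theorem 1.5]{Li} (see also \cite[Corollary 9.7]{KT}); we prove it
directly.
\end{Remark}

\subsection*{Structure of the paper}
Section~\ref{sec:reduced} states the two results that we quote and describes
the regular levels of $\Phi$. Section~\ref{sec:key} contains the index count,
and Section~\ref{sec:limit} passes from a dense set of levels to all of them.
In Section~\ref{sec:proofs} we assemble the proofs and explain how the same
count covers the ephemeral points of \cite{ST2}.

\section{Reduced spaces}\label{sec:reduced}

This section collects the facts that concern only the torus action. The first
is the convexity theorem \cite{At,GS,LMTW}, in the form given in
\cite[Section 2]{KT}.

\begin{Theorem}\label{thm:convexity}
Let a torus act effectively on a connected symplectic manifold $M$. Suppose
that its moment map $\Phi$ takes values in an open convex set $B$ and that
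$\Phi \colon M \to B$ is proper. Then $\Phi(M)$ is convex, the fibers of $\Phi$
are connected, and $\Phi \colon M \to \Phi(M)$ is open.
\end{Theorem}

The second is \cite[Proposition 6.1]{KT}. We use it only in
Lemma~\ref{lem:pi1}, so it plays no role in the connectedness of the fibers.

\begin{Theorem}\label{thm:surface}
In a complexity one $T$-space with a proper moment map, a reduced space with
more than one point is homeomorphic to a closed, connected, oriented surface.
\end{Theorem}

On a regular level, the ordinary slice theorem gives all the local information
that we need.

\begin{Lemma}\label{lem:slice}
Let $(M,\omega,\Phi)$ be a complexity one $T$-space, let $\beta$ be a regular
value of $\Phi$, and let $p \in L := \Phi^{-1}(\beta)$. The stabilizer $H$ of
$p$ is cyclic of finite order $k$. There is an $H$-invariant disc
$D \subset L$, with a coordinate $z \colon D \to \C$ centered at $p$, such
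that:
\begin{enumerate}
\item $H$ acts on $D$ as multiplication by the $k$-th roots of unity;
\item $T \times_H D \to L$ is a diffeomorphism onto an open set; and
\item $\omega|_D$ is an area form.
\end{enumerate}
Consequently, $w = z^k$ is a topological chart on $X_\beta$ centered at $[p]$,
and $p$ is tall.
\end{Lemma}

\begin{proof}
Let $\torbit$ be the $T$-orbit of $p$. Since $d_p\Phi$ is onto, $H$ is finite
and $E := T_pL/T_p\torbit = (T_p\torbit)^\omega/T_p\torbit$ is a symplectic
plane. The action is effective and $M$ is connected, so $H$ acts faithfully on
$T_pM$. It acts trivially on $T_p\torbit \cong \ft$ and on
$T_pM/T_pL \cong \ft^*$, so it acts faithfully on $E$. A finite subgroup of
$\mathrm{SL}(2,\R)$ is conjugate to a cyclic group of rotations. Hence the
slice theorem for the action of $T$ on $L$ gives (1) and (2). Finally, (3)
holds because $D$ is transverse to the orbits, whose tangent spaces form the
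kernel of $\omega|_L$.
\end{proof}

We call $D$ a {\bf slice} at $p$.

\section{The key proposition}\label{sec:key}

In this section we analyze the level of a good value. Fix an integrable system
$(M,\omega,\ft\times\R,f=(\Phi,g))$ such that $(M,\omega,\Phi)$ is a complexity
one $T$-space. We begin by translating Definition~\ref{defn:nondeg} into a
statement about a function of two variables.

\begin{Lemma}\label{lem:hessian}
Let $D$ be a slice at a point $p$ of a regular level $L$ of $\Phi$.
\begin{enumerate}
\item The singular points of $f$ in $D$ are the critical points of $g|_D$. If
$p$ has non-trivial $T$-stabilizer, then $p$ is singular.
\item If $p$ is singular and non-degenerate, then it has exactly one block.
Either this block is elliptic and $\det \Hess_p(g|_D) > 0$, or it is hyperbolic
and $\det \Hess_p(g|_D) < 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $\Phi$ is a submersion along $L$, a point of $L$ is singular exactly when
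it is critical for $g|_L$. As $g$ is $T$-invariant, on $D$ this is the same as
being critical for $g|_D$. A covector in the plane that is fixed by a
non-trivial rotation is zero. This proves (1).

If $p$ is singular, there is a unique $\xi \in \ft$ such that
$G := g - \langle \Phi,\xi\rangle$ is critical at $p$ as a function on $M$.
Thus $W_0$ is the line spanned by $(-\xi,1)$, and $T_p\rorbit$ is the tangent
space to the $T$-orbit. Hence $(T_p\rorbit)^\omega/T_p\rorbit \cong T_pD$. The
linearization at $p$ of the flow of $G$ has Hamiltonian $\frac12 \Hess_p G$.
Therefore the moment map of the linearized action is the restriction of this
quadratic form to $T_pD$. Since $\Phi$ is constant on $D$, that restriction is
$\frac12\Hess_p(g|_D)$. If $p$ is non-degenerate, then $\dim W_0 = 1$ forces
this form to be a non-zero multiple of $|z|^2$ or of $\operatorname{Im}(z^2)$
in a suitable linear coordinate. This proves (2).
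\end{proof}

\begin{Proposition}\label{prop:key}
Suppose that $\Phi$ is proper and that $\beta$ is good. Then $X_\beta$ is
homeomorphic to $S^2$, and $\Phi^{-1}(\beta) \cap g^{-1}(I)$ is connected for
every bounded open interval $I$.
\end{Proposition}

\begin{proof}
By Theorem~\ref{thm:convexity} and Lemma~\ref{lem:slice}, $X := X_\beta$ is a
closed, connected surface. Let $C \subset X$ be the set of orbits of singular
points. It is closed, and it is discrete by Lemma~\ref{lem:hessian}, so it is
finite. By the same lemma, the orbits outside $C$ are free. Hence
$X \smallsetminus C$ is a smooth surface with a reduced symplectic form, and
the Hamiltonian vector field $v$ of $\og$ has no zeros on it. The charts
$w = z^k$ centered at the points of $C$ extend the smooth structure to $X$.

We compute the index of $v$ at $[p] \in C$. On a punctured slice
$D \smallsetminus \{p\}$, the field $v$ lifts to the Hamiltonian vector field
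$\tilde v$ of $g|_D$ with respect to $\omega|_D$. Viewing both fields as
complex-valued functions in the coordinates $w$ and $z$, we have
\[
v(z^k) = k z^{k-1}\, \tilde v(z).
\]
When $z$ runs once around a small circle, $z^k$ runs $k$ times around one.
Comparing winding numbers gives
\begin{equation}\label{eq:index}
k \cdot \ind_{[p]} v = k - 1 + \ind_p \tilde v .
\end{equation}
Now $\ind_p \tilde v$ is the sign of $\det\Hess_p(g|_D)$. By
Lemma~\ref{lem:hessian}, it follows that $\ind_{[p]} v = 1$ if $p$ is elliptic.
If $p$ is hyperbolic, then $k \geq 2$ because $\beta$ is good, and so
$\ind_{[p]} v = 1 - 2/k \geq 0$.

Multiply $v$ by a positive function on $X \smallsetminus C$ so that it extends
continuously by zero over $C$; this does not change the indices. Let $e$ be the
number of elliptic orbits. The Poincar\'e--Hopf theorem and the classification
of surfaces give
\[
2 \;\geq\; \chi(X) \;=\; \sum_{x \in C} \ind_x v \;\geq\; e .
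\]
By Lemma~\ref{lem:hessian}, every local extremum of $\og$ is an elliptic orbit,
and is therefore strict. The global maximum and minimum show that $e \geq 2$.
Thus $\chi(X) = e = 2$. In other words, $X$ is a sphere, and $\og$ has exactly
one local minimum and exactly one local maximum.

Write $I = (a,b)$. Each component $U$ of the open set $\{\og < b\}$ contains a
local minimum of $\og$: indeed, $\og = b$ on $\partial U$, so the minimum of
$\og$ over $\overline U$ is attained in $U$. Hence $\{\og < b\}$ is connected,
and likewise so is $\{\og > a\}$. These two open sets cover $X$ and
$H_1(X) = 0$, so their intersection $\og^{-1}(I)$ is connected by the
Mayer--Vietoris sequence. Since $T$ is connected, so is the preimage of
$\og^{-1}(I)$ in $\Phi^{-1}(\beta)$.
\end{proof}

\section{From a dense set of levels to all levels}\label{sec:limit}

In this section we show that it suffices to have the conclusions of
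Proposition~\ref{prop:key} on a dense set of levels. Let $(M,\omega,\Phi)$ be a
complexity one $T$-space with $\Phi$ proper, and let $R$ be a dense subset of
$\Phi(M)$. No assumption about singular points is made.

\begin{Lemma}\label{lem:fibers}
Let $g \colon M \to \R$ be continuous. Suppose that
$\Phi^{-1}(\beta') \cap g^{-1}(I)$ is connected for every $\beta' \in R$ and
every bounded open interval $I$. Then every fiber of $f = (\Phi,g)$ is
connected.
\end{Lemma}

\begin{proof}
Suppose that the compact set $f^{-1}(\beta,c)$ is disconnected. Then it is
covered by two disjoint open sets $U_1, U_2 \subset M$, both of which meet it.
Since $f$ is proper, the image under $f$ of $M \smallsetminus (U_1 \cup U_2)$
is closed. So there are an open ball $B \ni \beta$ and a bounded open interval
$I \ni c$ such that
\[
f^{-1}(B \times I) \subseteq U_1 \cup U_2 .
\]
By Theorem~\ref{thm:convexity}, the two sets
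$\Phi\big(U_i \cap f^{-1}(B \times I)\big)$ are neighborhoods of $\beta$ in
$\Phi(M)$. Hence their intersection contains some $\beta' \in R$. The set
$\Phi^{-1}(\beta') \cap g^{-1}(I)$ then lies in $U_1 \cup U_2$ and meets both
$U_1$ and $U_2$, which contradicts its connectedness.
\end{proof}

\begin{Lemma}\label{lem:pi1}
If $X_{\beta'}$ is homeomorphic to $S^2$ for every $\beta' \in R$, then every
reduced space is simply connected.
\end{Lemma}

\begin{proof}
Suppose that $X_\beta$ is not simply connected. By Theorem~\ref{thm:surface},
it is a closed oriented surface of positive genus, so some continuous map
$X_\beta \to S^1 \subset \C$ has no continuous square root. Pull this map back
to $\Phi^{-1}(\beta)$, extend it to $M$ by the Tietze theorem, and average over
$T$. The result is a continuous invariant function $\theta \colon M \to \C$.
Since $\Phi$ is proper, there is an open ball $B \ni \beta$ such that $\theta$
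has no zeros on $N := \Phi^{-1}(B)$. By Theorem~\ref{thm:convexity}, $\Phi$ is
an open map with connected fibers from $N$ onto the convex set
$B \cap \Phi(M)$, so $N$ is connected.

Consider the double cover
\[
\widetilde N := \{ (p,s) \in N \times \C \mid s^2 = \theta(p) \}
\longrightarrow N,
\]
with the smooth structure and symplectic form pulled back from $N$. The torus
acts on $\widetilde N$ through the first factor, and the moment map
$\widetilde\Phi(p,s) = \Phi(p)$ is proper as a map to $B$. This cover has no
continuous section. Indeed, a section is a square root of $\theta$; it would be
invariant because $T$ is connected, and so would give a square root on
$X_\beta$. Hence $\widetilde N$ is connected, and by
Theorem~\ref{thm:convexity} so is every fiber of $\widetilde\Phi$.

Now choose $\beta' \in R \cap B$. On the sphere $X_{\beta'}$, the function
$\theta$ has a continuous square root $r$. Therefore
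$\widetilde\Phi^{-1}(\beta')$ is the disjoint union of the graphs of $r$ and
$-r$ over $\Phi^{-1}(\beta')$, a contradiction.
\end{proof}

\section{Proof of the main result}\label{sec:proofs}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let $R$ be the set of good values. By Proposition~\ref{prop:key}, it satisfies
the hypotheses of Lemmas~\ref{lem:fibers} and~\ref{lem:pi1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:slice}, every point on a regular level of $\Phi$ is tall.
Since the trivial group is connected, the hypothesis implies that every regular
value in $\Phi(M)$ is good.

These values are dense in $\Phi(M)$. To see this, let $O$ be a non-empty
relatively open subset of $\Phi(M)$. The open set $\Phi^{-1}(O)$ contains a
point where $f$, and hence $\Phi$, is a submersion. Thus $O$ contains a
non-empty open subset of $\ft^*$, and so it contains a regular value by Sard's
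theorem. Now apply Theorem~\ref{thm:dense}.
\end{proof}

\begin{Remark}
The same proof gives the implication (1) $\Rightarrow$ (2) of
\cite[Theorem 1.13]{ST2}, in which tall singular points may also be
``ephemeral''. We only have to allow such points in
Proposition~\ref{prop:key}. On a regular level, \cite[Definition 1.9]{ST2} says
that $k > 1$ and that, on a suitable slice,
\[
g|_D = g(p) + q(z) + O(|z|^{k+1}),
\]
where $q$ is a $\Z_k$-invariant homogeneous polynomial of degree $k$ whose zero
set in $\C/\Z_k$ is homeomorphic to $\R$. Invariance gives
$q = \operatorname{Re}(az^k) + b|z|^k$, and the condition on the zero set
amounts to $|a| > |b|$. The gradient of $g|_D$ is
\[
k \overline{a}\,\overline{z}^{\,k-1} + kb|z|^{k-2}z + O(|z|^k),
\]
and near $0$ the first term is larger in modulus than the sum of the others.
Hence $p$ is an isolated critical point with $\ind_p \tilde v = 1-k$, and
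$\ind_{[p]} v = 0$ by \eqref{eq:index}. Since $q$ changes sign, $[p]$ is not a
local extremum of $\og$. The rest of the proof is unchanged.
\end{Remark}

\end{document}
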